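\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\overline{H}{}^{(1)}}

\begin{document}
\title[On the summable cycles of aspherical complexes]{Remarks on the Summable Cycles of Aspherical Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We build a finite aspherical complex out of the infinite cyclic covering of a mapping torus, by gluing one further mapping torus for each simplex of positive dimension. For every $n\geq 2$ this gives a finite aspherical $n$-complex whose universal cover carries a non-zero summable $n$-cycle. Gersten's question, whether the reduced $\ell^1$-homology of a group of type $F_\infty$ always vanishes in positive degrees, has therefore a negative answer, already for groups with a finite aspherical presentation. We also obtain a counterexample which is the fundamental group of a closed aspherical $4$-manifold, and one for which vanishing fails in all degrees $\geq 2$ at once.
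\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a group of type $F_\infty$, that is, the fundamental group of an aspherical complex $K$ with finitely many cells in each dimension. The reduced $\ell^1$-homology $\HH_j(G)$ is the space of summable $j$-cycles on the universal cover $\widetilde K$, modulo the closure of the boundaries. (It is not the predual of bounded cohomology, which goes by the same name.) Since $\widetilde K$ is contractible, for $j\geq1$ this space vanishes exactly when every summable $j$-cycle is a limit of finite ones. Allcock and Gersten \cite{AG} proved that this is always so for $j=1$, and the vanishing of $\HH_2(G)$ is one of the two conditions in their homological characterization of hyperbolic groups. Gersten asked whether $\HH_j(G)=0$ for every group of type $F_\infty$ and every $j\geq 1$. The question is recorded by Mineyev \cite{Mi}, who obtained vanishing theorems for combable groups and for $3$-manifold groups. There are results in the same direction for integrable differential forms, on Heisenberg groups \cite{PT} and on Cartan--Hadamard manifolds \cite{HY}, and we know of no counterexample in the literature. We show that the answer is negative: \emph{for every $n\geq2$ there is a finite aspherical $n$-dimensional complex whose universal cover carries a non-zero summable $n$-cycle} (Theorem \ref{main}). Such a cover has no non-zero finite $n$-cycle at all. By \cite{AG} the bound $n\geq 2$ is the best possible. It follows that vanishing also fails for a closed aspherical $4$-manifold, and that a single group of type $F_\infty$ can have $\HH_j\neq0$ for all $j\geq2$.

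It is easy to find a summable cycle on a contractible complex if no cocompact group action is required. One takes the infinite cyclic covering of a mapping torus with hyperbolic monodromy and kills its homology with two cells; an eigenvector of the monodromy then gives a cycle which decays exponentially along one end. Our task is to carry this cycle into a finite aspherical complex of the same dimension. To this end we identify the vertices along the orbits of the deck transformation, and we give each simplex its own stable letter, which acts as the deck transformation on the part of the complex lying over that simplex only. The resulting space is aspherical and has a finite model, in which the $k$-th translate of a simplex has volume polynomial in $k$. The exponential decay absorbs this loss. The use of stable letters to derive infinitely many relators from one, at polynomial cost, comes from the $S$-machines of Sapir, Birget and Rips \cite{SBR}, and the closest earlier construction is Sapir's Higman embedding for aspherical presentations \cite{Sa}. We do not use the theorems of those papers: in our periodic situation there is a direct argument, valid in every dimension.

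\section{An aspherical complex and its topological decomposition}
\subsection{The gluing method}
\subsubsection{Reminder on aspherical complexes}
All complexes are CW complexes. They need not be locally finite, and products are given the weak topology. A complex is aspherical if it is connected and its universal cover is contractible. We call a connected subcomplex \emph{incompressible} if its inclusion is injective on fundamental groups. Asphericity will be proved by repeated use of the following classical fact, see \cite[II.7]{Br1} or \cite[1.B]{Ha}.

\begin{theorem}[Whitehead]\label{whitehead}
Let a complex be the union of subcomplexes $A$ and $B$. Assume that $A$, $B$ and $A\cap B$ are aspherical, and that $A\cap B$ is incompressible in $A$ and in $B$. Then $A\cup B$ is aspherical, and $A$ and $B$ are incompressible in it.
\end{theorem}

\subsubsection{The general setting}\label{setting}
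Fix $n\geq2$. In this section and in the next one we start from the following data:
\begin{enumerate}
\item a finite simplicial complex $P$ of dimension at most $n$;
\item a regular covering $p:L\to P$ whose deck group is infinite cyclic, generated by $s$;
\item a \emph{contractible} complex $Y$, obtained from $L$ by attaching finitely many $n$-cells, which we call the \emph{caps}.
\end{enumerate}
The transformation $s$ is not supposed to extend to $Y$. For each simplex $\sigma$ of $P$ we choose a lift $\sigma_0\subset L$ and we put $\sigma_k:=s^k\sigma_0$, $k\in\Z$. A closed simplex is simply connected and embedded in $P$, so for fixed $\sigma$ the closed simplices $\sigma_k$ are pairwise disjoint. We write $\Sigma$ for the set of simplices of $P$ of positive dimension.

\subsection{The complex $X$}
\subsubsection{Identifying the vertices}
Let $\overline L\subset\overline Y$ be the quotients of $L\subset Y$ in which, for every vertex $v$ of $P$, all the vertices $v_k$ are identified to a single vertex, again called $v$. Nothing else is identified. We keep the name $\sigma_k$ for the image of $\sigma_k$, and we write $p(e)$ for the simplex of $P$ below a cell $e$ of $\overline L$. The transformation $s$ acts on $\overline L$, fixing the vertices and permuting the other cells freely. For $\rho\in\Sigma$ let
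$$\overline L(\rho):=\bigcup_{k\in\Z}\rho_k\subset\overline L$$
be the subcomplex made of the cells $e$ with $p(e)\subset\rho$.

\begin{proposition}\label{base}
The complexes $\overline Y$ and $\overline L(\rho)$ are aspherical, and $\overline L(\rho)$ is incompressible in $\overline Y$.
\end{proposition}
\begin{proof}
For each vertex $v$ of $P$ attach to $Y$ the cone over the discrete set $\{v_k\}_{k\in\Z}$, that is, a new vertex $v$ and edges $[v,v_k]$. Call $Y'$ the result. Let $Y'(\rho)\subset Y'$ be the union of the simplices $\rho_k$ and of the cones which belong to the vertices of $\rho$. It is connected. Collapsing each cone to a point gives homotopy equivalences $Y'\to\overline Y$ and $Y'(\rho)\to\overline L(\rho)$, compatible with the inclusions.

On the other hand $Y$ is contractible, and by collapsing it we get a homotopy equivalence from $Y'$ to a graph $\Gamma$ whose edges are all the $[v,v_k]$. By collapsing each of the disjoint simplices $\rho_k$ we get a homotopy equivalence from $Y'(\rho)$ to a graph $\Gamma(\rho)$ whose edges are the $[v,v_k]$ with $v\in\rho$. The induced map $\Gamma(\rho)\to\Gamma$ takes distinct edges to distinct edges. Hence it takes reduced loops to reduced loops, and it is injective on fundamental groups.
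\end{proof}

\subsubsection{One stable letter for each simplex}
Let $(\mathbf e_\tau)_{\tau\in\Sigma}$ be the standard basis of $\R^\Sigma$. Consider the bundle with fibre $\overline L$ over the torus $\R^\Sigma/\Z^\Sigma$ given by
$$E:=(\overline L\times\R^\Sigma)/\sim\,,\qquad (x,t+\mathbf e_\tau)\sim(sx,t)\quad(\tau\in\Sigma).$$
Its cells are the products $e\times I^S$, where $e$ is a cell of $\overline L$, $S$ is a subset of $\Sigma$, and $I^S$ is the unit cube spanned by the $\mathbf e_\tau$, $\tau\in S$. Each of them is parametrized by a convex polytope, the product of a simplex and a cube. The facets of this polytope parametrize the cells
\begin{equation}\label{facets}
e'\times I^S\quad(e'\text{ a facet of }e),\qquad e\times I^{S\setminus\{\tau\}}\ \text{ and }\ se\times I^{S\setminus\{\tau\}}\quad(\tau\in S).
\end{equation}
The formula $s(x,t):=(sx,t)$ defines a cellular automorphism of $E$. We call $S\subset\Sigma$ a \emph{flag} if it is totally ordered by inclusion; the empty set is a flag.

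\begin{definition}
$W\subset E$ is the union of the cells $e\times I^S$ such that $S$ is a flag and $p(e)\subset\tau$ for all $\tau\in S$, equality being allowed. By (\ref{facets}) it is a subcomplex. It contains $\overline L$ as the union of the cells with $S=\emptyset$, and we set
$$X:=W\cup_{\overline L}\overline Y.$$
\end{definition}

Thus $X$ is obtained from $W$ by attaching the caps.

\subsubsection{The topological decomposition}
Number the elements $\tau_1,\dots,\tau_N$ of $\Sigma$ in order of non-decreasing dimension. For $0\leq j\leq N$ and $\rho\in\Sigma$ define subcomplexes as follows:
\begin{itemize}
\item $X_j$ consists of the caps and of the cells $e\times I^S$ of $W$ with $S\subset\{\tau_1,\dots,\tau_j\}$;
\item $X_j(\rho)$ consists of the cells $e\times I^S$ of $W\cap X_j$ such that $p(e)$ and all the members of $S$ are contained in $\rho$.
\end{itemize}
Then $X_0=\overline Y$, $X_0(\rho)=\overline L(\rho)$ and $X_N=X$. Each $X_j(\rho)$ is invariant under $s$.

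\begin{proposition}\label{aspherical}
For all $j$ and $\rho$ the complexes $X_j$ and $X_j(\rho)$ are aspherical, and $X_j(\rho)$ is incompressible in $X_j$. In particular $X$ is aspherical.
\end{proposition}
\begin{proof}
We use induction on $j$, the case $j=0$ being Proposition \ref{base}. Let $j\geq1$ and put
$$C:=X_{j-1}(\tau_j),\qquad T:=X_j(\tau_j).$$
If a cell $e\times I^S$ lies in $X_j$ and not in $X_{j-1}$ then $\tau_j\in S$, and because of our numbering $\tau_j$ is the largest member of the flag $S$. The new cells are therefore exactly the products of the cells of $C$ with the interval $I^{\{\tau_j\}}$. This says that
$$X_j=X_{j-1}\cup T,\qquad X_{j-1}\cap T=C,$$
and that $T$ is the mapping torus of the automorphism $s$ of $C$. By induction $C$ is aspherical. The homotopy sequence of the bundle $T\to S^1$ shows that $T$ is aspherical and that $C$ is incompressible in $T$. By induction again, $X_{j-1}$ is aspherical and $C$ is incompressible in it. Theorem \ref{whitehead} now gives that $X_j$ is aspherical and that $X_{j-1}$ is incompressible in $X_j$.

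Let $\rho\in\Sigma$. If $\tau_j\not\subset\rho$ then $X_j(\rho)=X_{j-1}(\rho)$. This complex is aspherical and incompressible in $X_{j-1}$, hence in $X_j$.

If $\tau_j\subset\rho$ then
$$X_j(\rho)=X_{j-1}(\rho)\cup T,\qquad X_{j-1}(\rho)\cap T=C.$$
Here $C$ is incompressible in $X_{j-1}(\rho)$, since it is so in the larger complex $X_{j-1}$. By Theorem \ref{whitehead}, $X_j(\rho)$ is aspherical and $X_{j-1}(\rho)$ is incompressible in it. Finally
$$X_j=X_{j-1}\cup X_j(\rho),\qquad X_{j-1}\cap X_j(\rho)=X_{j-1}(\rho),$$
and the intersection is incompressible on both sides. A last application of Theorem \ref{whitehead} shows that $X_j(\rho)$ is incompressible in $X_j$.
\end{proof}

\section{Some facts on the chains of $X$ and of its finite model}
The complex $X$ has infinitely many cells, some of which may have dimension $n+1$. All but finitely many of them cancel in pairs, in the manner of Brown's collapsing schemes \cite{Br2}. We carry out the cancellation explicitly, since we need to know its cost.

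\subsection{The finite model}
\subsubsection{Types of cells}\label{types}
A \emph{type} is a pair $a=(\sigma,S)$, where $\sigma$ is a simplex of $P$ and $S$ is a flag all of whose members contain $\sigma$ \emph{strictly}. There are finitely many types. The dimensions of the members of $S$ are distinct and lie between $\dim\sigma+1$ and $n$, so
\begin{equation}\label{dimension}
m(a):=\dim\sigma+|S|\leq n.
\end{equation}
We give to the cell $e\times I^S$ of $W$ the type $(p(e),S\setminus\{p(e)\})$. If $\dim\sigma\geq1$, the cells of type $a=(\sigma,S)$ are
$$a_k:=\sigma_k\times I^S\qquad\text{and}\qquad a_k^+:=\sigma_k\times I^{S\cup\{\sigma\}}\qquad(k\in\Z),$$
of dimensions $m(a)$ and $m(a)+1$. If $\sigma$ is a vertex there is just one cell of type $a$, namely $\sigma\times I^S$, and we agree that $a_k$ denotes this cell for every $k$.

Let $\dim\sigma\geq1$. By (\ref{facets}) the facets of $a_k^+$ are:
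\begin{enumerate}
\item[(i)] the cells $a_k$ and $a_{k+1}$;
\item[(ii)] for each $\tau\in S$, the cells $b_k^+$ and $b_{k+1}^+$, where $b=(\sigma,S\setminus\{\tau\})$;
\item[(iii)] for each facet $\sigma'$ of $\sigma$, the cell $b_{k+r}$, where $b=(\sigma',S\cup\{\sigma\})$ and $r$ is the integer for which $\sigma'_r\subset\sigma_0$ in $L$.
\end{enumerate}
Order the types so that the pair $(\dim\sigma,|S|)$ is lexicographically non-decreasing. Then the cells in (ii) and (iii) are of types earlier than $a$. For any type $a$ the same is true of all the facets of $a_k$.

\subsubsection{Cancelling the cells}
\begin{proposition}\label{finite}
There are a finite aspherical complex $K$ of dimension at most $n$, a subcomplex $K_0$, and a cellular homotopy equivalence $f:X\to K$ with these properties.
\begin{enumerate}
\item One has $f(W)\subset K_0$. The complex $K$ is obtained from $K_0$ by attaching one $n$-cell for each cap, and $f$ maps the open cap homeomorphically onto this open cell.
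\item Each cell $a_k^+$ is mapped into the $m(a)$-skeleton of $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct $f$ on $W$ one type at a time. Let $a=(\sigma,S)$ and $m=m(a)$. Let $W'$ be the subcomplex formed by the cells of types earlier than $a$, and let $W''$ be obtained by adding those of type $a$. Assume that we have a cellular homotopy equivalence $f:W'\to K'$, with $K'$ finite. Attach an $m$-cell to $K'$ along the composite of $f$ with the attaching map of $a_0$. This gives a finite complex $K''$ and an extension of $f$ to a cellular homotopy equivalence $W'\cup a_0\to K''$. If $\sigma$ is a vertex then $W''=W'\cup a_0$, and this step is finished.

Otherwise let $D:=\sigma_0\times I^S$, the product of a closed simplex of $L$ with a cube. It is an $m$-dimensional ball. The map
$$D\times\R\to W'',\qquad ((x,t),u)\mapsto(x,t+u\,\mathbf e_\sigma),$$
parametrizes $a_k$ by $D\times\{k\}$ and $a_k^+$ by $D\times[k,k+1]$. By \ref{types} it presents $W''$ as the result of attaching $D\times\R$ to $W'$ along $\partial D\times\R$. Now $D\times\R$ deformation retracts onto $(D\times\{0\})\cup(\partial D\times\R)$, and therefore $W''$ deformation retracts onto $W'\cup a_0$. The set $(D\times\{0\})\cup(\partial D\times\R)$ is a union of cells of dimension at most $m$, so the retraction sends every $a_k$ and every $a_k^+$ into the $m$-skeleton. In particular it is cellular. Composing it with $W'\cup a_0\to K''$ we extend $f$ to a cellular homotopy equivalence $W''\to K''$ which satisfies (2) for the type $a$.

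After finitely many steps we have a cellular homotopy equivalence $f:W\to K_0$, where $K_0$ has one cell of dimension $m(a)$ for each type $a$. We treat the caps as we treated $a_0$, and this gives $K$. The bound on the dimension is (\ref{dimension}), and $K$ is aspherical by Proposition \ref{aspherical}.
\end{proof}

\subsection{The volume of the cells}
We use cellular chains with real coefficients, and $\|c\|$ is the sum of the absolute values of the coefficients of $c$. Let $\tilde f:\widetilde X\to\widetilde K$ be a lift of $f$ to the universal covers. For a cell $d$ of $X$ put
$$V(d):=\|\tilde f_*(\tilde d)\|,$$
where $\tilde d$ is a lift of $d$. By equivariance the choice of the lift does not matter.

\begin{proposition}\label{volume}
For every type $a=(\sigma,S)$ one has
$$V(a_k)=O\big((1+|k|)^{\dim\sigma}\big).$$
\end{proposition}
\begin{proof}
We use induction on $\dim\sigma$. If $\sigma$ is a vertex, the cell $a_k$ does not depend on $k$.

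Let $\dim\sigma\geq1$. By Proposition \ref{finite}(2) the chain map $\tilde f_*$ annihilates the lifts of all the cells $b_l^+$, whatever the type $b$. In particular it annihilates a lift of $a_k^+$, and hence the boundary of that lift. This boundary is a signed sum of lifts of the facets (i), (ii) and (iii) of \ref{types}, one lift for each facet. The facets (ii) are annihilated as well. The triangle inequality gives
$$|V(a_{k+1})-V(a_k)|\leq\sum_{\sigma'}V(b_{k+r}),$$
where the sum runs over the facets $\sigma'$ of $\sigma$, with $b$ and $r$ as in (iii). Neither $b$ nor $r$ depends on $k$, so by induction the right hand side is $O((1+|k|)^{\dim\sigma-1})$. It remains to add these inequalities between $0$ and $k$.
\end{proof}

What we need from the construction is collected in the next statement.

\begin{proposition}\label{transport}
For any data as in \ref{setting} there are a finite aspherical complex $K$ of dimension at most $n$ and a chain map $\Phi:C_*(Y)\to C_*(\widetilde K)$ such that:
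\begin{enumerate}
\item for every finite chain $w$ of $L$ one has $\|\Phi(s^kw)\|=O((1+|k|)^n)$;
\item to each cap there corresponds an $n$-cell of $K$, and for every $y\in C_n(Y)$ the coefficient of this cell in the projection of $\Phi(y)$ to $K$ equals the coefficient of the cap in $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $K$ from Proposition \ref{finite}. Since $Y$ is simply connected, the cellular map $Y\to\overline Y\subset X$ lifts to $\widetilde X$. Let $\Phi$ be the chain map induced by this lift followed by $\tilde f$. The simplex $\sigma_k$ of $L$ is sent in $\widetilde X$ to a lift of the cell $a_k$, where $a=(\sigma,\emptyset)$. Hence $\|\Phi(\sigma_k)\|=V(a_k)$, and (1) follows from Proposition \ref{volume}. Item (2) follows from Proposition \ref{finite}(1).
\end{proof}

\section{On the reduced $\ell^1$-homology of aspherical complexes}
\subsection{Summable classes}
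Let $G=\pi_1(K)$, where $K$ is aspherical with finitely many cells in each dimension. Let $C_j^{(1)}(\widetilde K)$ be the completion of $C_j(\widetilde K)$ for the norm $\|\cdot\|$. The boundary operators are bounded, and by definition
$$\HH_j(G):=\ker\big(\partial:C_j^{(1)}(\widetilde K)\to C_{j-1}^{(1)}(\widetilde K)\big)\Big/\ \overline{\partial\, C_{j+1}^{(1)}(\widetilde K)}.$$
Based cellular maps and homotopies between such complexes induce equivariant chain maps and chain homotopies on the universal covers. These are bounded in each degree, because there are finitely many orbits of cells. Hence $\HH_j$ is a functor on groups of type $F_\infty$. By summing the coefficients along the orbits we get a natural map
$$\varepsilon:\HH_j(G)\to H_j(G,\R).$$
We call \emph{summable} the classes in the image of $\varepsilon$. Homomorphisms take summable classes to summable classes. The cross product of summable classes is summable, because the product of two summable cycles is a summable cycle.

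\subsection{$\HH_n$ is not trivial}
Let $n\geq2$ and $R:=S^{n-1}\vee S^{n-1}$. Choose a cellular homotopy equivalence $h:R\to R$ which acts on $H_{n-1}(R,\Z)=\Z^2$ by the matrix
$$\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\text{with eigenvalues }\ \lambda=\frac{3+\sqrt5}{2}>1\ \text{ and }\ \lambda^{-1}.$$
For $n=2$ one uses the automorphism $x\mapsto x^2y$, $y\mapsto xy$ of the free group. For $n\geq3$ any map which induces this matrix is a homotopy equivalence. The mapping torus of $h$ is a finite $n$-dimensional complex, so it is homotopy equivalent to a finite simplicial complex $P$ of dimension $n$, see \cite[Theorem 2C.5]{Ha}.

Let $L\to P$ be the infinite cyclic covering defined by the projection of the mapping torus to the circle. Since $h$ is a homotopy equivalence there is a cellular homotopy equivalence $R\to L$, and a generator $s$ of the deck group acts on $H_{n-1}(L,\R)$ with eigenvalues $\lambda$ and $\lambda^{-1}$. Attach two $n$-cells to $L$ along the two spheres of $R$. The resulting complex $Y=L\cup_R(D^n\vee D^n)$ is homotopy equivalent to $D^n\vee D^n$, hence contractible, and we are in the setting of \ref{setting}. We can now answer Gersten's question.

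\begin{theorem}\label{main}
For every $n\geq2$ there is a finite aspherical $n$-dimensional complex $K$ whose universal cover carries a summable $n$-cycle $z$ with $\varepsilon(z)\neq0$ in $H_n(K,\R)$. The space $\HH_n(\pi_1(K))$ is infinite dimensional.
\end{theorem}
\begin{proof}
The boundaries of the two caps form a basis of $H_{n-1}(L,\R)$. Hence there is a non-zero real linear combination $c$ of the caps such that the cycle $w:=\partial c$ satisfies $s[w]=\lambda[w]$ in $H_{n-1}(L,\R)$. Choose a finite $n$-chain $b$ of $L$ with
$$\partial b=w-\lambda^{-1}sw,$$
and consider the finite chains
$$y_m:=c-\sum_{k=0}^{m-1}\lambda^{-k}s^kb\ \in C_n(Y).$$
The sum of the boundaries telescopes:
\begin{equation}\label{telescope}
\partial y_m=\lambda^{-m}s^mw.
\end{equation}

Take $K$ and $\Phi$ from Proposition \ref{transport}. By item (1) of that proposition, for some constant $A$,
$$\sum_{k\geq0}\lambda^{-k}\|\Phi(s^kb)\|\leq A\sum_{k\geq0}\lambda^{-k}(1+k)^n<\infty.$$
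So the chains $\Phi(y_m)$ converge in $C_n^{(1)}(\widetilde K)$ to a summable chain $z$. By (\ref{telescope}) and the same estimate,
$$\|\partial\Phi(y_m)\|=\lambda^{-m}\|\Phi(s^mw)\|\longrightarrow0,$$
and since $\partial$ is bounded, $z$ is a cycle. By item (2), the coefficients of the projection of $z$ to $K$ on the two cells which correspond to the caps are those of $c$. The projection is thus a non-zero $n$-cycle of $K$. As $K$ has no cells of dimension $n+1$, we have $\varepsilon(z)\neq0$.

For the same reason, with $G:=\pi_1(K)$, the space $\HH_n(G)$ is the space of all summable $n$-cycles of $\widetilde K$. The contractible $n$-complex $\widetilde K$ has no non-zero finite $n$-cycle, so $z$ has infinite support and $G$ is infinite. If $g_i$ are distinct elements of $G$, the cycles $g_iz$ tend to zero coefficient by coefficient, while their norm is the constant $\|z\|>0$. This cannot happen inside a finite dimensional space of chains.
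\end{proof}

\begin{remark}
It is essential that no single element of $G$ plays the role of $s$. Suppose that $\Phi s=g\Phi$ on the chains of $L$, for some $g\in G$. Then $\Phi(b)$ and $\Phi(c)-\lambda^{-1}g\Phi(c)$ would be finite $n$-chains with the same boundary, hence equal, and the series defining $z$ would add up to zero. This is why each simplex was given its own stable letter.
\end{remark}

\subsection{Two consequences}
Write $K_n$ for the complex of Theorem \ref{main}.

\subsubsection{Closed manifolds}
Davis' reflection trick \cite[Chapter 11]{Da} says that a compact aspherical manifold with triangulable boundary is a retract of a closed aspherical manifold of the same dimension.

\begin{corollary}
There is a closed aspherical $4$-manifold $M$ for which $\HH_2(\pi_1(M))$ is infinite dimensional.
\end{corollary}
\begin{proof}
The finite $2$-complex $K_2$ is homotopy equivalent to a compact smooth $4$-dimensional handlebody, with one handle for each cell. Let $M$ be a closed aspherical $4$-manifold which retracts onto it. Then $\pi_1(K_2)$ is a retract of $\pi_1(M)$, and by functoriality $\HH_2(\pi_1(K_2))$ embeds in $\HH_2(\pi_1(M))$.
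\end{proof}

\subsubsection{All degrees at once}
For a group $Q$ acting on a non-empty set $\Omega$, let $H\wr_\Omega Q:=\big(\bigoplus_\Omega H\big)\rtimes Q$. We use the following criterion, which combines \cite{Co} for finite presentability with \cite{BCK} for the homological finiteness properties. Assume that $H$ and $Q$ are of type $F_\infty$ and that $H$ has infinite abelianization. Assume also that for every $i\geq 1$ the group $Q$ acts on $\Omega^i$ with finitely many orbits and with stabilizers of type $F_\infty$. Then $H\wr_\Omega Q$ is of type $F_\infty$.

We take for $Q$ Thompson's group $F$, acting by order preserving bijections on the set $\Omega$ of dyadic rationals in $(0,1)$. It is of type $F_\infty$ \cite{BG}, and it acts transitively on increasing $i$-tuples with stabilizers isomorphic to $F^{i+1}$, cf. \cite{CFP}. We take $H:=\pi_1(K)$, where now $K:=K_2\vee K_3$. Its abelianization is infinite, because the projection of $W$ to $\R^\Sigma/\Z^\Sigma$ extends over the caps and maps $\pi_1(X)$ onto $\Z^\Sigma$. So the criterion applies.

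\begin{corollary}
The group $\Lambda:=H\wr_\Omega F$ is of type $F_\infty$, and $\HH_m(\Lambda)\neq0$ for every $m\geq2$.
\end{corollary}
\begin{proof}
Write $m=n_1+\dots+n_r$ with $n_i\in\{2,3\}$. By Theorem \ref{main} there are non-zero summable classes $u_i\in H_{n_i}(K,\R)$. Choose cellular cocycles $\alpha_i$ on $K$ with $\alpha_i(u_i)=1$. The class $u:=u_1\times\dots\times u_r\in H_m(H^r,\R)$ is summable.

Let $B$ be the complex of the families $(x_\omega)_{\omega\in\Omega}$ of points of $K$ which are equal to the base vertex for all but finitely many $\omega$. It is aspherical, with fundamental group $\bigoplus_\Omega H$. The group $F$ acts on it by permuting the coordinates, and the Borel construction $(B\times EF)/F$ is aspherical with fundamental group $\Lambda$. For an increasing $r$-tuple $J$ in $\Omega$ let $q_J:B\to K^r$ be the projection, and put
$$\varphi:=\sum_Jq_J^*(\alpha_1\times\dots\times\alpha_r).$$
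The $\alpha_i$ have positive degree, so on a given cell of $B$ only finitely many terms are non-zero. Thus $\varphi$ is a cellular cocycle. It is $F$-invariant, since $F$ preserves the order of $\Omega$. Its pull-back to $B\times EF$ therefore descends to the quotient, and gives a class in $H^m(\Lambda,\R)$ which restricts to $[\varphi]$ on the fibre $B$.

Embed $K^r$ in $B$ by means of one increasing tuple $J_0$. On this copy of $K^r$ all the terms of $\varphi$ with $J\neq J_0$ vanish, because one of the coordinates of $q_J$ is constant there. Hence $\varphi(u)=1$. The image of $u$ in $H_m(\Lambda,\R)$ is then a non-zero summable class, and so $\HH_m(\Lambda)\neq0$.
\end{proof}

\end{document}
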